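# Two Odd Cycles in Disjointness Graphs of Balls, Pancakes and Pseudo-Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why do disks in the plane and unit balls in space behave alike for the Maximum Clique problem? In both cases the disjointness graph cannot have two non-bipartite components, and this leads to an efficient approximation scheme. The two known proofs are unrelated, and Bonamy et al. asked for a geometric class that contains both cases and explains them. We give such a class: balls in space whose radius is an affine function of the center. Grelier had conjectured that another class, formed by unit balls and "pancakes", would serve. We disprove this conjecture and show that Maximum Clique is APX-hard in that class. We also prove Grelier's second conjecture, that the property holds for convex pseudo-disks, and we do so without assuming convexity. Both positive results come from one parity count for two odd polygons.

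## 1 Introduction

Finding a largest set of pairwise intersecting objects is one of the classical optimization problems of computational geometry. For unit disks it can be solved in polynomial time [9]. For more general round objects, progress has come from the *disjointness graph*, in which two objects are adjacent if they do not intersect.

All families in this paper are finite. We are interested in the following property of a family.

> (⋆) The disjointness graph of every subfamily has at most one non-bipartite component.

Equivalently, any two vertex-disjoint odd cycles of the disjointness graph are joined by an edge. In the literature this is expressed by saying that the *induced odd cycle packing number* is at most 1.

Bonnet, Giannopoulos, Kim, Rzążewski and Sikora [6] proved (⋆) for disks. Bonamy, Bonnet, Bousquet, Charbit and Thomassé [5] proved it for unit balls in $\mathbb R^3$, and derived a randomized efficient polynomial-time approximation scheme (EPTAS) for Maximum Clique in both classes. They asked for an explanation of this coincidence, such as a common geometric superclass that still has an EPTAS. The obvious candidates, arbitrary balls in $\mathbb R^3$ and unit balls in $\mathbb R^4$, are excluded by their hardness results.

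Grelier [12] proposed a candidate. A *pancake* is the Minkowski sum of the unit ball and a disk in the $xy$-plane. Let $\Pi^3$ be the class of intersection graphs of pancakes and unit balls. Grelier conjectured that $\Pi^3$ admits an EPTAS, and showed that this would follow from the next statement.

**Conjecture 1** ([12]). *The number of non-bipartite components in a disjointness graph of pancakes and unit balls is bounded by a constant.*

In the plane, Bonnet, Grelier and Miltzow [7] extended the EPTAS to homothets of a centrally symmetric convex set and raised the case of convex pseudo-disks. A family of *pseudo-disks* consists of closed Jordan regions whose boundaries pairwise share at most two points.

**Conjecture 2** ([12]). *Every family of convex pseudo-disks has property (⋆).*

Grelier proved the special case in which one of the two odd cycles is a triangle.

We answer the question of Bonamy et al. and decide both conjectures. Call a family of closed balls in $\mathbb R^3$ *graded* if there is an affine function $r$ such that each ball, with center $c$, has radius $r(c)>0$.

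**Theorem 1.** *Every graded family of balls has property (⋆). Every disk graph and every unit ball graph is the intersection graph of a graded family.*

Graded families also include balls of arbitrary sizes resting on a plane, for which $r=z$. They include balls of a common radius $R$ in hyperbolic 3-space as well, for which $r=z\tanh R$ in the half-space model.

**Theorem 2.** *Let $G$ be any graph, and subdivide each edge by six new vertices. The result is a disjointness graph of pancakes and unit balls. Hence Conjecture 1 is false, and Maximum Clique has no polynomial-time approximation scheme on the graphs of $\Pi^3$ unless $\mathrm P=\mathrm{NP}$.*

**Theorem 3.** *Every family of pseudo-disks, convex or not, has property (⋆).*

**Corollary 4.** *Maximum Clique has a randomized EPTAS on intersection graphs of graded balls and on intersection graphs of pseudo-disks. The algorithm needs only the graph, not a representation.*

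We have not tried to optimize the running time.

## 2 Overview of the Proofs

Our plan resembles that in the work of Ackerman, Keszegh and Rote [2] on the number of intersections of two simple odd polygons; see [1, 4] for later work on that problem. They bound the number of components of a disjointness graph in two steps. Odd parity is used once, through a lemma on closed walks, to force a special position of consecutive sides. A geometric lemma then restricts how such positions can occur in different components. Our proofs divide in a similar way. Our geometric lemmas exclude the special position altogether, so their concluding Ramsey argument is not needed.

The parity step (Lemma 5) says that two odd polygons have an odd number of pairs of *avoiding* sides, in the terminology of [2]. We draw two topological consequences from it, one on the sphere and one in the plane.

For graded balls, we attach a path of directions to every two consecutive edges of a cycle in the disjointness graph. These paths lie on a ball from which two opposite caps may have been cut off. The principal structure lemma (Lemma 10) says that paths from different components can be kept apart, even after reflection in the origin. For two odd cycles this contradicts the parity step (Section 6).

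Section 7 gives the construction for pancakes. Section 8 applies the planar consequence of Lemma 5 to pseudo-disks, and Section 9 derives the algorithm.

The earlier proofs contain parts of this argument. The planar case of the count in Lemma 5 is the one that Bonnet et al. [6] apply to polygons through disk centers. The idea of turning an odd cycle of unit balls into an antipodal curve of directions is due to Bonamy et al. [5]. The new ingredients for balls are the truncated ball and the projection in Lemma 9, which allow the radii to vary. For pseudo-disks, the new step is to count crossings between curves that join the two cycles, so that no centers are needed.

## 3 An Auxiliary Lemma on Two Odd Polygons

Let $u_0,\dots,u_{m-1},v_0,\dots,v_{n-1}$ be unit vectors in $\mathbb R^3$, any three of them linearly independent, with $m,n\ge3$. Indices are taken modulo $m$ and $n$. Joining consecutive vectors by shortest arcs gives two closed spherical polygons $P$ and $Q$, which may cross themselves.

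The sides $u_iu_{i+1}$ and $v_jv_{j+1}$ are *avoiding* if the plane spanned by each of them has both endpoints of the other on the same side.

**Lemma 5.** *If $m$ and $n$ are odd, then the number of avoiding pairs of a side of $P$ and a side of $Q$ is odd.*

*Proof.* Let $x_{ij}=1$ if the plane spanned by $u_i,u_{i+1}$ separates $v_j$ from $v_{j+1}$, and let $x_{ij}=0$ otherwise. Define $y_{ij}$ in the same way with the roles of the two sides exchanged. The number of avoiding pairs is
$$\sum_{i,j}(1-x_{ij})(1-y_{ij})=mn-\sum x_{ij}-\sum y_{ij}+\sum x_{ij}y_{ij}.$$
A closed walk changes sides of a plane an even number of times, so $\sum x_{ij}$ and $\sum y_{ij}$ are even.

We have $x_{ij}y_{ij}=1$ exactly when both sides meet the line common to their planes. This means that the first side crosses either the second side or its antipodal copy. Thus the last sum counts the crossings of $P$ with $Q$ and with $-Q$. Two closed curves on the sphere cross an even number of times, so this sum is even too. Finally, $mn$ is odd. ∎

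The first consequence is the familiar fact that two non-contractible loops in the projective plane meet.

**Corollary 6.** *Let $\Gamma$ and $\Delta$ be paths on the unit sphere, each joining some point to its antipode. Then $\Delta$ meets $\Gamma\cup-\Gamma$.*

*Proof.* Suppose not. Approximate the paths by polygonal paths $w_0,\dots,w_m=-w_0$ and $w'_0,\dots,w'_n=-w'_0$, otherwise in general position, with $m$ and $n$ odd. By compactness we can do this so that the second still misses the first and its antipodal copy.

The vectors $u_i=(-1)^iw_i$ and $v_j=(-1)^jw'_j$ form two closed odd polygons. By Lemma 5, some sides $u_iu_{i+1}$ and $v_jv_{j+1}$ are avoiding. Then the plane of each of the arcs $w_iw_{i+1}$ and $w'_jw'_{j+1}$ separates the endpoints of the other. So one arc meets the other or its antipodal copy, a contradiction. ∎

For the second consequence, take points $a_0,\dots,a_{m-1},b_0,\dots,b_{n-1}$ in the plane, and join each $a_i$ to each $b_j$ by a polygonal curve $e_{ij}$. Assume that the given points and all bends are distinct, with no three collinear. We count crossings as crossing pairs of line segments. Call $e_{ij}$ and $e_{kl}$ *partners* if $k=i\pm1$ and $l=j\pm1$, with independent signs.

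**Corollary 7.** *If $m,n\ge3$ are odd, then the total number of crossings between partners is odd.*

*Proof.* We use the redrawing argument of van Kampen and Kleitman [14, 17]. The four partners of $e_{ij}$ form a closed curve through $a_{i-1},b_{j-1},a_{i+1},b_{j+1}$. It crosses the closed curve formed by $e_{ij}$ and the segment $a_ib_j$ an even number of times. Hence replacing $e_{ij}$ by that segment preserves the parity, and we may assume that all $e_{ij}$ are segments.

Each pair of sides $a_ia_{i+1}$, $b_jb_{j+1}$ accounts for two pairs of partners, namely $\{e_{ij},e_{i+1,j+1}\}$ and $\{e_{i,j+1},e_{i+1,j}\}$. Together these have one crossing if the two sides are opposite sides of a convex quadrilateral, and no crossing otherwise. After central projection to a hemisphere, the first case is exactly the case of avoiding sides. Now apply Lemma 5. ∎

## 4 Assumptions and Notation for Graded Balls

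Fix an affine function $r(c)=r_0+\langle g,c\rangle$. In Sections 4 and 5, a *ball* is any ball with center $c$ and radius $r(c)>0$, whether or not it belongs to the given family. We identify a ball with its center. Thus $a$ and $b$ meet if and only if $|a-b|\le r(a)+r(b)$.

**Support Functions.** For a unit vector $u$, the maximum of $\langle\cdot,u\rangle$ on the ball $c$ is $h_c(u)=\langle c,u\rangle+r(c)$. The grading gives
$$h_b(u)-h_z(u)=\langle b-z,\;u+g\rangle. \tag{1}$$
Moreover,
$$h_a(u)+h_b(-u)\ge0\quad\text{whenever $a$ and $b$ meet.} \tag{2}$$

**The Surface of Directions.** The set
$$\Omega=\{u:\ |u|\le1,\ |\langle g,u\rangle|\le1\}$$
is a convex body, symmetric about the origin, with the origin in its interior. Its boundary contains the *belt* $Z$ and the *top* $T$, given by
$$Z=\{u:|u|=1,\ |\langle g,u\rangle|<1\},\qquad T=\{u:|u|\le1,\ \langle g,u\rangle=1\}.$$
For unit balls, the belt is the whole sphere. Disks will correspond to large $|g|$, where the belt is narrow.

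For disjoint balls $a,a'$, put $d(a,a')=(a'-a)/|a'-a|$. This vector lies in $Z$, because $|r(a')-r(a)|<|a'-a|$.

**Touching Balls.** For a ball $a$ and a direction $u\in Z$, put
$$D=\frac{2r(a)}{1-\langle g,u\rangle},\qquad x(a,u)=a+Du.$$
Then $r(x(a,u))=D-r(a)>0$. So $x(a,u)$ is the ball that touches $a$ from outside in direction $u$, and
$$h_a(u)+h_{x(a,u)}(-u)=0. \tag{3}$$

**Observation 8.** *Let $\kappa(a,b)=|b-a|^2-\langle g,b-a\rangle^2$. The ball $x(a,u)$ meets the ball $b$ if and only if*
$$\kappa(a,b)\,\bigl(1-\langle g,u\rangle\bigr)\le4r(a)\,\langle b-a,\;u+g\rangle. \tag{4}$$

*Proof.* Write $\delta=b-a$. The two radii add up to $D+\langle g,\delta\rangle$, so the balls meet if and only if $|Du-\delta|^2\le(D+\langle g,\delta\rangle)^2$. Expanding gives $\kappa(a,b)\le2D\langle\delta,u+g\rangle$, which is (4). ∎

Inequality (4) is affine in $u$, and we will use it for all $u\in\mathbb R^3$. Note that $\kappa(a,b)>0$ if neither of the balls $a,b$ contains the other.

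### 4.1 Receding Sets

Call a set $K\subseteq\mathbb R^3$ *receding* if it is the solution set of a nonempty system of affine inequalities, strict or not, each of which fails at the point $-g$. Such a set is convex and does not contain $-g$. If it contains $w$, then it contains
$$w(t)=-g+t(w+g)\quad\text{for all }t\ge1.$$

**Lemma 9.** *If $K$ is receding, then any two points of $K\cap Z$ are joined by a path in $K\cap(Z\cup T)$.*

*Proof.* We project the segment between the two points away from $-g$. Let $w$ be a point of this segment.

The quadratic function $t\mapsto|w(t)|^2-1$ has two distinct roots. If $w$ is an interior point of the segment, this holds because $|w|<1$. If $w$ is an endpoint, then $t=1$ is a root, and the derivative there is $2(1+\langle g,w\rangle)>0$. Hence the larger root $t_1(w)$ is continuous in $w$, is at least 1, and equals 1 at the endpoints.

Define $\tau=\tau(w)$ by
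$$\frac1\tau=\max\Bigl\{\frac1{t_1(w)},\ \frac{\langle g,w+g\rangle}{1+|g|^2}\Bigr\}.$$
The second term is less than 1, since $\langle g,w\rangle<1$. So $\tau$ is continuous, satisfies $1\le\tau\le t_1$, and equals 1 at the endpoints. The point $p=w(\tau)$ therefore traces a path in $K$ between the two given points.

By construction, $|p|\le1$ and $\langle g,p\rangle\le1$. If $\langle g,p\rangle=1$, then $p\in T$. Otherwise $\tau=t_1$, so $|p|=1$. The derivative of the quadratic function at its larger root is positive, which gives
$$0<\tau\langle p,w+g\rangle=\langle p,p+g\rangle=1+\langle g,p\rangle.$$
Thus $p\in Z$. ∎

## 5 The Principal Structure Lemma about Two Cycles of Balls

Let $a_0,\dots,a_{m-1}$ and $b_0,\dots,b_{n-1}$ be cycles of the disjointness graph such that every ball $a_i$ meets every ball $b_j$. Put $u_i=d(a_i,a_{i+1})$ and $v_j=d(b_j,b_{j+1})$. The parities of $m$ and $n$ play no role in this section.

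**Lemma 10.** *There are paths $\Gamma_i$ from $-u_{i-1}$ to $u_i$ and paths $\Delta_j$ from $-v_{j-1}$ to $v_j$, all on $\partial\Omega$, such that $\Delta_j$ is disjoint from $\Gamma_i\cup-\Gamma_i$ for all $i,j$.*

*Proof.* Let $\mathcal M$ be the set of all balls that meet every $b_j$. It contains every $a_i$. As a set of centers it is convex, because $r$ is affine and each function $z\mapsto|z-b_j|-r(z)$ is convex.

*The paths $\Gamma_i$.* Let $K_i$ be the set of all $u\in\mathbb R^3$ that satisfy (4) with $a=a_i$ and $b=b_j$ for every $j$.

Neither of the balls $a_i,b_j$ contains the other. Indeed, $a_{i+1}$ meets $b_j$ but not $a_i$, while $b_{j+1}$ meets $a_i$ but not $b_j$. Hence $\kappa(a_i,b_j)>0$. At $u=-g$, the left side of (4) is therefore positive and the right side is zero. So $K_i$ is receding.

Let $a'$ be one of $a_{i-1},a_{i+1}$, and let $u=d(a_i,a')$. The disjointness of $a_i$ and $a'$ says that
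$$|a'-a_i|>2r(a_i)+|a'-a_i|\langle g,u\rangle,$$
that is, $|a'-a_i|>D$. Thus the center $x(a_i,u)$ lies between $a_i$ and $a'$, and it belongs to $\mathcal M$ by convexity. By Observation 8, $u\in K_i$.

We have shown that $-u_{i-1},u_i\in K_i\cap Z$. Lemma 9 provides a path $\Gamma_i\subseteq K_i\cap(Z\cup T)$ between them.

*The paths $\Delta_j$.* The set
$$L_j=\{v:\ \langle b_j-z,\;v+g\rangle<0\ \text{ for all }z\in\mathcal M\}$$
is receding. Let $b'$ be one of $b_{j-1},b_{j+1}$, and let $v=d(b_j,b')$. Since $b_j$ and $b'$ are disjoint, $h_{b_j}(v)+h_{b'}(-v)<0$. Every $z\in\mathcal M$ meets $b'$, so $h_z(v)+h_{b'}(-v)\ge0$ by (2). Subtracting and using (1), we get $v\in L_j$.

Thus $-v_{j-1},v_j\in L_j\cap Z$. Lemma 9 provides a path $\Delta_j\subseteq L_j\cap(Z\cup T)$ between them.

Now let $u\in\Gamma_i$ and $v\in\Delta_j$. Two coincidences must be ruled out.

**Case 1: $v=u$.** Since $\langle g,u\rangle\le1$, inequality (4) gives $\langle b_j-a_i,\,v+g\rangle\ge0$. As $a_i\in\mathcal M$, this contradicts $v\in L_j$.

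**Case 2: $v=-u$.** On $Z\cup T$ we have $\langle g,\cdot\rangle>-1$, so both $u$ and $v$ lie in $Z$. The ball $x=x(a_i,u)$ is therefore defined, and it belongs to $\mathcal M$ by Observation 8. By (2) and (3),
$$h_{b_j}(v)\ge-h_{a_i}(u)=h_x(v).$$
By (1), this again contradicts $v\in L_j$. ∎

## 6 Proof of Theorem 1

Suppose that a graded family violates (⋆). Then it contains two cycles as in Section 5, with $m$ and $n$ odd.

Take the paths from Lemma 10. The paths $\Gamma_1,-\Gamma_2,\Gamma_3,\dots,\Gamma_m$ fit together end to end. Since $m$ is odd, the last sign is positive, and the combined path leads from $-u_0$ to $u_m=u_0$. Likewise, $\Delta_1,-\Delta_2,\dots,\Delta_n$ form a path from $-v_0$ to $v_0$.

Radial projection from $\partial\Omega$ to the unit sphere is a homeomorphism that commutes with $u\mapsto-u$. By Corollary 6, some $\Delta_j$ meets some $\Gamma_i$ or $-\Gamma_i$. This contradicts Lemma 10.

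It remains to show that the class contains the two classical ones. Unit balls are graded by a constant function. Given disks, enlarge them slightly so that intersecting disks have common interior points and disjoint disks stay disjoint. Replace the disk with center $c$ and radius $\rho$ by the ball with center $(c,\rho/\lambda)$ and radius $\rho$. These balls are graded by $r=\lambda z$. For large $\lambda$ they have the same intersection graph as the disks. ∎

## 7 Proof of Theorem 2

Let $G$ have vertices $1,\dots,N$, where we may assume $N\ge2$. We first encode $G$ by inequalities in the plane and then turn these into distances in space.

### 7.1 A Pattern in the Plane

Choose distinct unit vectors $e_1,\dots,e_N\in\mathbb R^2$. For every edge $ij$, choose opposite unit vectors $t_{ij}=-t_{ji}$ with
$$\langle t_{ij},e_i\rangle>0\quad\text{and}\quad\langle t_{ji},e_j\rangle>0.$$
Any $t_{ij}$ close to the direction of $e_i-e_j$ will do, so we can make all $2|E(G)|$ vectors distinct.

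For a small $\delta\in(0,1)$, define the *sites* $q_i=\delta^ie_i$. For every ordered pair $(i,j)$ of adjacent vertices, define two *marked points*
$$w_{ij}=\frac{\delta^i\,t_{ij}}{\langle t_{ij},e_i\rangle},\qquad w'_{ij}=\frac{t_{ij}}{\sqrt3}.$$

The vector $w_{ij}-q_i$ is orthogonal to $q_i$, so $w_{ij}$ is closer to $q_i$ than to the origin. Rescale the plane by $\delta^{-i}$ and let $\delta\to0$. Then $w_{ij}$ and $q_i$ stay fixed, while every other site tends to the origin or to infinity. We may thus fix $\delta$ so that, for all adjacent $i,j$, the site $q_i$ is the unique nearest site to $w_{ij}$, and $|w_{ij}|<1/\sqrt3$.

Consider the affine functions
$$f_i(w)=3-2\langle q_i,w\rangle+|q_i|^2=3+|w-q_i|^2-|w|^2.$$
They are at least 1 at all marked points. Choose a number $\sigma(w_{ij})$ strictly between $f_i(w_{ij})$ and $\min_{k\ne i}f_k(w_{ij})$, and set $\sigma(w'_{ij})=1/2$. All these numbers are positive, and

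(a) $f_i<\sigma$ at the points $w_{ij}$ with first index $i$, and $f_i>\sigma$ at all other marked points.

Next let $\varphi_{ij}(w)=M(|w|-\langle t_{ij},w\rangle)$. This function vanishes on the ray through $t_{ij}$ and is positive elsewhere. For sufficiently large $M$,

(b) $\varphi_{ij}<\sigma$ at $w_{ij}$ and $w'_{ij}$, and $\varphi_{ij}>\sigma$ at all other marked points.

### 7.2 Lifting the Pattern

Each object will be the set of points within distance 1 of a *core*, which is a point or a disk in the $xy$-plane. Two objects are disjoint exactly when their cores are more than 2 apart. For a small $\varepsilon>0$, take the following cores.

- For each vertex $i$, the point $P_i=\varepsilon\,(-2q_i,\ 3+|q_i|^2)$.
- For each ordered pair $(i,j)$ of adjacent vertices, the disk $D_{ij}$ in the $xy$-plane with center $(-\varepsilon Mt_{ij},0)$ and radius $\varepsilon M$.
- For each marked point $w$, with $\nu=\sqrt{1+|w|^2}$, the point
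$$X(w)=\Bigl(2+\frac{\varepsilon\sigma(w)}\nu\Bigr)\frac{(w,1)}\nu .$$

The cores $P_i$ and $D_{ij}$ tend to the origin as $\varepsilon\to0$, so their objects pairwise intersect.

For any fixed nonempty compact set $S$,
$$\operatorname{dist}(X(w),\varepsilon S)=2+\frac\varepsilon\nu\Bigl(\sigma(w)-\max_{s\in S}\langle s,(w,1)\rangle\Bigr)+O(\varepsilon^2).$$
The maximum equals $f_i(w)$ when $\varepsilon S=\{P_i\}$, and it equals $\varphi_{ij}(w)$ when $\varepsilon S=D_{ij}$. Hence, for small $\varepsilon$, statements (a) and (b) determine exactly which of these objects are disjoint from the ball at $X(w)$.

It remains to compare two points $X(w)$. The vector $(w,1)$ makes an angle of at most $30^\circ$ with the $z$-axis, with equality only for the points $w'_{ij}$. At $\varepsilon=0$, all distances between points $X(w)$ are therefore less than 2, except that $X(w'_{ij})$ and $X(w'_{ji})$ are at distance exactly 2. For $\varepsilon>0$, these two points are scaled by a common factor greater than 1, so their balls become disjoint. The other distances stay below 2 if $\varepsilon$ is small.

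The edges of the disjointness graph thus form one path
$$P_i,\ X(w_{ij}),\ D_{ij},\ X(w'_{ij}),\ X(w'_{ji}),\ D_{ji},\ X(w_{ji}),\ P_j$$
for each edge $ij$ of $G$. This is the required subdivision $G'$. Taking for $G$ a union of many disjoint triangles disproves Conjecture 1.

Hardness follows by the usual subdivision argument [16, 7]. We have $\alpha(G')=\alpha(G)+3|E(G)|$. Moreover, an independent set of size $s$ in $G'$ yields, in polynomial time, one of size at least $s-3|E(G)|$ in $G$. For cubic $G$ we have $|E(G)|\le6\alpha(G)$, and so $\alpha(G')\le19\alpha(G)$. A $(1-\eta)$-approximate maximum clique in the complement of $G'$ therefore gives a $(1-19\eta)$-approximate maximum independent set in $G$. The latter problem is APX-hard on cubic graphs [3]. ∎

## 8 Proof of Theorem 3

We prove a more general statement, which also covers families of non-piercing regions.

**Proposition 11.** *Let $m,n\ge3$ be odd. Let $A_0,\dots,A_{m-1}$ and $B_0,\dots,B_{n-1}$ be path-connected subsets of the plane such that, for all $i,j$,*
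$$A_i\cap A_{i+1}=\emptyset,\qquad B_j\cap B_{j+1}=\emptyset,\qquad A_i\cap B_j\ne\emptyset.$$
*Then for some $i,j$, one of the sets $A_i\setminus B_j$ and $B_j\setminus A_i$ is not path-connected.*

*Proof.* Suppose that all these differences are path-connected. Choose points $a_i\in A_i$, $b_j\in B_j$ and $p_{ij}\in A_i\cap B_j$. Note that $p_{i,j\pm1}\notin B_j$ and $p_{i\pm1,j}\notin A_i$. We can therefore choose paths

- $\alpha_{ij}\subseteq A_i$ from $a_i$ to $p_{ij}$,
- $\beta_{ij}\subseteq B_j$ from $b_j$ to $p_{ij}$,
- $\alpha'_{ij}\subseteq A_i\setminus B_j$ from $p_{i,j-1}$ to $p_{i,j+1}$,
- $\beta'_{ij}\subseteq B_j\setminus A_i$ from $p_{i-1,j}$ to $p_{i+1,j}$.

Perturb the points and approximate the paths by polygonal ones, so that all points and bends are distinct and no three are collinear. There are finitely many paths, all compact, so we can keep disjoint paths disjoint. Write $\operatorname{cr}$ for the number of crossings.

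Fix $i,j$ and consider the closed curves
$$\alpha_{i,j-1}\cup\alpha_{i,j+1}\cup\alpha'_{ij}\qquad\text{and}\qquad\beta_{i-1,j}\cup\beta_{i+1,j}\cup\beta'_{ij}.$$
They cross an even number of times. The path $\alpha'_{ij}$ misses the second curve, and $\beta'_{ij}$ misses the first. Hence
$$\sum_{s,t\in\{-1,1\}}\operatorname{cr}(\alpha_{i,j+s},\beta_{i+t,j})\quad\text{is even.} \tag{5}$$
This step is the standard even-crossing argument for pseudo-disks; see [8].

Now let $e_{ij}=\alpha_{ij}\cup\beta_{ij}$, a curve from $a_i$ to $b_j$. If $e_{ij}$ and $e_{kl}$ are partners, then $\alpha_{ij}$ misses $\alpha_{kl}$ and $\beta_{ij}$ misses $\beta_{kl}$. So
$$\operatorname{cr}(e_{ij},e_{kl})=\operatorname{cr}(\alpha_{ij},\beta_{kl})+\operatorname{cr}(\alpha_{kl},\beta_{ij}).$$
Summing over all unordered pairs of partners gives exactly the sum of (5) over all $i,j$. The total is even, contrary to Corollary 7. ∎

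Suppose now that two odd cycles of pseudo-disks violate (⋆), and let $A=A_i$ and $B=B_j$. As in Lemma 10, neither region contains the other. By Proposition 11 and symmetry, it suffices to show that $A\setminus B$ is path-connected.

The set $\partial B\setminus\partial A$ has one or two components, each lying in the interior or in the exterior of $A$. They cannot all lie in the interior, since then $B\subseteq A$.

If none lies in the interior, then the interior of $A$ misses $B$, because $A\not\subseteq B$. So $A\setminus B$ is $A$ with at most two boundary points removed.

Otherwise exactly one component is a crosscut of $A$. It divides $A$ into two Jordan regions. One of them lies in $B$, and the other meets $B$ only along the crosscut.

In both cases, $A\setminus B$ is a Jordan region with part of its boundary removed. It is path-connected by the Schoenflies theorem. ∎

## 9 Algorithmic Tools and Proof of Corollary 4

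We need two known results.

**Theorem 12** (Dvořák and Pekárek [11]). *Let $H$ be an $N$-vertex graph in which any two vertex-disjoint odd cycles are joined by an edge, and let $t\ge1$ be an integer. A randomized algorithm finds, in time $O_t(N^5)$ and with probability at least $1-1/e$, an independent set of size at least $\alpha(H)-N/t$.*

**Theorem 13** (see Keszegh [13]). *In a family of pseudo-disks, join two members if some point lies in these two and in no other. The resulting graph is planar.*

The next lemma is also known; for pseudo-disks, see [15]. We include the short proof.

**Lemma 14.** *Suppose that a family of balls in $\mathbb R^3$, or of pseudo-disks, has clique number $\omega$. Then every nonempty subfamily has a member that meets at most $27\omega$ members of the subfamily, itself included.*

*Proof.* For balls, take a smallest member, of radius $\rho$. Every member that meets it contains a ball of radius $\rho$ inside the concentric ball of radius $3\rho$. No point is covered more than $\omega$ times, so the bound follows by comparing volumes.

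For pseudo-disks we use Clarkson–Shor sampling [10], and we may assume $\omega\ge2$. Let the subfamily have $N$ members and $E$ intersecting pairs. Fix a common point for each such pair, and keep each member independently with probability $p=1/\omega$. A pair becomes an edge of the graph of Theorem 13 for the sample with probability at least $p^2(1-p)^{\omega-2}\ge p^2/e$. Hence $Ep^2/e\le3pN$. The average degree is therefore at most $6e\omega<17\omega$. ∎

To prove Corollary 4, order the $N$ vertices of the intersection graph by repeatedly removing a vertex of minimum degree. Let $V_v$ consist of $v$ and its later neighbors. By Lemma 14, $|V_v|\le27\omega$. A maximum clique is contained in $V_v$ for its first vertex $v$.

By Theorems 1 and 3, the disjointness graph on each $V_v$ satisfies the hypothesis of Theorem 12. Apply that theorem to every $V_v$ with $t=\lceil27/\varepsilon\rceil$, and return the largest set found. With probability at least $1-1/e$, it is a clique of size at least $(1-\varepsilon)\omega$. The total time is $O_\varepsilon(N^6)$. ∎

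## References

1. E. Ackerman. Intersections of odd polygons revisited. arXiv:2611.24343, 2026.
2. E. Ackerman, B. Keszegh, G. Rote. An almost optimal bound on the number of intersections of two simple polygons. SoCG 2020. arXiv:2002.05680.
3. P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.* 237, 2000.
4. E. Bakaev. The maximum number of intersections of two pseudolinear polygons. arXiv:2611.37919, 2026.
5. M. Bonamy, É. Bonnet, N. Bousquet, P. Charbit, S. Thomassé. EPTAS for Max Clique on disks and unit balls. FOCS 2018. Journal version, merged with [6]: *J. ACM* 68(2), 2021.
6. É. Bonnet, P. Giannopoulos, E. J. Kim, P. Rzążewski, F. Sikora. QPTAS and subexponential algorithm for Maximum Clique on disk graphs. SoCG 2018.
7. É. Bonnet, N. Grelier, T. Miltzow. Maximum Clique in disk-like intersection graphs. FSTTCS 2020.
8. S. Buzaglo, R. Pinchasi, G. Rote. Topological hypergraphs. In *Thirty Essays on Geometric Graph Theory*, Springer, 2013.
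9. B. N. Clark, C. J. Colbourn, D. S. Johnson. Unit disk graphs. *Discrete Math.* 86, 1990.
10. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
11. Z. Dvořák, J. Pekárek. Induced odd cycle packing number, independent sets, and chromatic number. *J. Graph Theory*, 2023. arXiv:2001.02411.
12. N. Grelier. Computing a maximum clique in geometric superclasses of disk graphs. *J. Comb. Optim.*, 2022. arXiv:2007.03492.
13. B. Keszegh. Coloring intersection hypergraphs of pseudo-disks. *Discrete Comput. Geom.* 64, 2020. arXiv:1711.05473.
14. D. J. Kleitman. A note on the parity of the number of crossings of a graph. *J. Combin. Theory Ser. B* 21, 1976.
15. P. Micek, R. Pinchasi. Note on the number of edges in families with linear union-complexity. Preprint, 2013.
16. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolinae* 15, 1974.
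17. E. R. van Kampen. Komplexe in euklidischen Räumen. *Abh. Math. Sem. Univ. Hamburg* 9, 1933.
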